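\documentclass[11pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\ov#1{\overline{#1}}
\def\tl#1{\tilde{#1}}
\def\cc{\ov C_2}
\def\prt{\partial}
\def\ep{\epsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\id{\mathrm{id}}
\def\Diff{\mathrm{Diff}}
\def\bDiff{\widetilde{\mathrm{Diff}}}
\def\Homeo{\mathrm{Homeo}}
\def\Aut{\mathrm{Aut}^{ad}}
\def\Top{\mathrm{Top}}
\def\Reg{\mathrm{Reg}}
\def\supp{\mathrm{supp}\,}

\begin{document}

\title{Configuration Space Bundles Determine Smooth Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
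Chen proved that Kontsevich's characteristic classes of a framed smooth bundle can be recovered from the topology of its 2-point configuration space bundle, the two forgetful maps and the framing. We show that this information determines the framed smooth bundle itself. The fiber need not be a homology sphere, and dimension 4 is included. The reason is that homeomorphisms which lift to the real blow-up of the diagonal can be smoothed in families. As a result, every almost differentiable manifold or bundle has a smooth structure, unique up to isotopy, which answers a question of Chen. We also examine the role of the forgetful maps. One of them does not determine the smooth structure, but for sphere bundles it still determines Kontsevich's classes. If both are omitted, Kontsevich's classes are no longer determined.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $E\xrightarrow{\pi}B$ be a smooth bundle of homology spheres, trivialized near a section and vertically framed away from it. Kontsevich \cite{Kon} associated classes in $H^*(B;\R)$ to such a bundle by integrating over compactified configuration spaces. Watanabe \cite{Wat,WatAdd} used them to detect smooth $S^4$-bundles that are topologically trivial.

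Chen \cite{Chen} traced this sensitivity to the real blow-up of the diagonal. She proved that Kontsevich's classes are preserved by homeomorphisms of 2-point configuration space bundles that respect the forgetful maps and the framings. Lin and Xie \cite{LX} then proved a stronger statement for 4-dimensional disk bundles: the classes depend only on the topological bundle and the framing of its vertical tangent microbundle. Such tangential data miss the exotic phenomena in dimension 4 that gauge theory detects on simply connected manifolds, and so does embedding calculus \cite{KK}. This leaves the question of how much of the smooth structure the blow-up remembers. We show that it remembers all of it.

\subsection{Statement of main results}

Throughout, $d\ge2$ and base spaces are metrizable. A map between bundles is called \emph{smooth} if it is $C^\infty$ along the fibers and all its fiberwise derivatives are continuous on the total space.

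Let $M$ be a closed, connected, oriented smooth $d$-manifold and $\infty\in M$. As in \cite{Chen}, a \emph{framed smooth $(M,\infty)$-bundle} $(\pi,F)$ consists of
\begin{itemize}
\itemsep0em
\item an oriented smooth $M$-bundle $E\xrightarrow{\pi}B$ with a section $s_\infty$;
\item a germ of smooth fiberwise coordinates at $s_\infty$, with values in $(\R^d\cup\infty,\infty)$;
\item a continuous, positively oriented vertical framing $F$ of $E^\circ:=E-s_\infty$ which is standard in these coordinates near $s_\infty$.
\end{itemize}
An \emph{isomorphism} is a fiberwise diffeomorphism which is the identity in the coordinates near $s_\infty$, and which preserves the framings up to a homotopy that is constant near $s_\infty$.

Let $\cc(\pi)\to B$ be the bundle of Fulton--MacPherson compactified configuration spaces of two ordered points in the fibers of $E^\circ$. Let $f_-,f_+:\cc(\pi)\to E$ be the maps that remember the first and the second point. The framing induces a map $F:\prt^v\cc(\pi)\to S^{d-1}$ on the fiberwise boundary; see Section \ref{notation_sec}.

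\begin{thm}\label{main_thm}
Let $(E'\xrightarrow{\pi'}B',F')$ and $(E''\xrightarrow{\pi''}B'',F'')$ be framed smooth bundles with fibers $(M',\infty)$ and $(M'',\infty)$. Let
$$\tl h:\cc(\pi')\to\cc(\pi''),\qquad h:E'\to E'',\qquad h_B:B'\to B''$$
be continuous maps such that
$$\pi''h=h_B\pi',\qquad hs'_\infty=s''_\infty h_B,\qquad f_-\tl h=hf_-,\qquad f_+\tl h=hf_+,$$
and such that $\tl h,h$ are orientation-preserving homeomorphisms on each fiber. Assume one of the following:
\begin{enumerate}
\itemsep0em
\item[(a)] $F''\tl h=h_SF'$ on $\prt^v\cc(\pi')$, for some homeomorphism $h_S$ of $S^{d-1}$;
\item[(b)] for some $A\in GL_d^+(\R)$, we have $\langle A^{-1}F''(\tl h(z)),F'(z)\rangle>0$ for all $z\in\prt^v\cc(\pi')$.
\end{enumerate}
Then $(\pi',F')$ and $h_B^*(\pi'',F'')$ are isomorphic as framed smooth bundles.
\end{thm}

\begin{rmk}
The main theorem of \cite{Chen} (Theorem 1.2 there) assumes (a) and that $M'=M''$ is a homology sphere. It concludes that Kontsevich's classes of trivalent graphs agree. By Theorem \ref{main_thm}, every invariant of framed smooth bundles agrees. This includes Kontsevich's classes of graphs of any valence and the gauge-theoretic invariants of families. Metrizability is no restriction for characteristic classes, since every CW complex is homotopy equivalent to a metrizable one. We will see that (a) implies (b).
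\end{rmk}

Theorem \ref{main_thm} rests on a smoothing result in which framings play no role. For a smooth manifold $M$ without boundary, not necessarily compact, write $Bl(M)$ for the real oriented blow-up of $M\times M$ along the diagonal. A homeomorphism $h$ is \emph{almost differentiable} if $h\times h$ lifts to a homeomorphism of the blow-ups. Using such maps as changes of charts gives \emph{almost differentiable manifolds} \cite[Section 6]{Chen}. The automorphism group $\Aut(M)$ of such a manifold carries the compact-open topology of its action on $Bl(M)$. An \emph{almost differentiable bundle} is a fiber bundle with this structure group. Chen \cite[Section 6.1]{Chen} asks whether these manifolds and bundles always have a unique $C^1$ structure.

\begin{thm}\label{ad_thm}
The following hold in every dimension $d\ge2$.
\begin{enumerate}
\itemsep0em
\item[(1)] Every almost differentiable manifold has a compatible smooth structure. Every almost differentiable bundle has a compatible structure of smooth bundle.
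\item[(2)] Every almost differentiable isomorphism between smooth bundles is isotopic, through such isomorphisms, to a fiberwise diffeomorphism.
\item[(3)] For every smooth manifold $M$, the map $\Diff(M)\to\Aut(M)$ is a weak homotopy equivalence, where $\Diff(M)$ has the weak $C^\infty$ topology.
\end{enumerate}
Parts (1) and (2) hold relative to any closed subset of the total space near which the structure, respectively the isomorphism, is already smooth.
\end{thm}

Uniqueness can only hold up to isotopy, because $x\mapsto-x\log|x|$ is almost differentiable near $0$ but is not $C^1$ \cite[Example 6.3]{Chen}.

\begin{crl}\label{mfd_crl}
Two smooth $d$-manifolds $M',M''$ are diffeomorphic if and only if there are homeomorphisms $\tl h:Bl(M')\to Bl(M'')$ and $h:M'\to M''$ with $f_\pm\tl h=hf_\pm$.
\end{crl}

One would like to omit the forgetful maps and use only the topological bundle $\cc(\pi)$ and the map $F$. The next theorem shows that this is impossible, and describes what happens when one forgetful map is kept.

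\begin{thm}\label{sharp_thm}
\mbox{}
\begin{enumerate}
\itemsep0em
\item[(1)] Let $M'=M''=S^d$ with $d\ge3$. Assume the hypotheses of Theorem \ref{main_thm}, with (a), except for the equation $f_+\tl h=hf_+$. Then $h_B$ still pulls back Kontsevich's classes of $\pi''$, with real coefficients, to those of $\pi'$.
\item[(2)] For every homeomorphism $h:M'\to M''$ between closed, simply connected smooth 4-manifolds, there is a homeomorphism $\tl h:Bl(M')\to Bl(M'')$ with $f_-\tl h=hf_-$. Hence Corollary \ref{mfd_crl} is false with only one forgetful map.
\item[(3)] For every even $d\ge4$, there is a framed smooth $(S^d,\infty)$-bundle $\pi$ over $S^{2d-6}$ with the following two properties. Its Kontsevich class for the tetrahedron graph is nonzero. There is an orientation-preserving topological trivialization
$$\cc(\pi)\approx S^{2d-6}\times\cc(S^d,\infty)$$
which carries $F$ to the map induced by the standard framing.
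\end{enumerate}
\end{thm}

Part (1) uses the theorem of Lin and Xie when $d=4$. We do not prove (1) for other homology spheres, or (3) for odd $d$.

\subsection{Outline of the proof}

An almost differentiable map $f$ controls the direction of $f(y)-f(x)$ for nearby points $x,y$, but not its length. So it need not have a derivative. However, a bound on the direction says that $f(y)-f(x)$ lies in a convex cone, and this property survives averaging. In Section \ref{local_sec} we average $f$ over balls whose radius varies and is allowed to vanish. Where the radius vanishes, convexity shows that the average is still almost differentiable. Where it is positive, the average is smooth, and its derivative is invertible because $f$ is nearly linear at small scales, up to a scalar.

In Section \ref{global_sec} we apply this one chart at a time and obtain Theorem \ref{ad_thm}. In Theorem \ref{main_thm}, the map $h$ is not assumed to be the identity near $s_\infty$. We straighten it there in Section \ref{framed_sec}, using that the matrices with positive definite symmetric part form a convex set. Theorem \ref{sharp_thm} is proved in Section \ref{sharp_sec}, the only section that uses deep results of manifold topology.

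\begin{rmk}
That an almost differentiable map acts linearly on each tangent sphere is \cite[Proposition 6.5]{Chen}, where the proof uses an argument of Gundlach with parallelograms. Lemma \ref{linear_lmm} below adds the convergence of the rescaled maps, and also uses parallelograms. For $d\neq4$, smoothing theory \cite{BL,KS} classifies smooth structures by tangential data, which gives another approach to statements like Theorem \ref{main_thm} and Corollary \ref{mfd_crl}. That approach is unavailable when $d=4$.

Smoothing a homeomorphism of small distortion is a classical idea. See Shikata \cite{Shi} and Karcher \cite{Kar} for nearly isometric maps, and Kopylov \cite{Kop} for nearly conformal maps. McMillan \cite{McM} recently approximated nearly conformal maps of closed manifolds by PL homeomorphisms, which is the closest result we know to Corollary \ref{mfd_crl}. Also, if the framings are smooth and (a) holds, then $h$ is weakly conformal on $E'^\circ$ for suitable smooth metrics, so regularity theory \cite{LS} is relevant to that case. What we need, and prove directly, is a relative smoothing in families that stays within the almost differentiable category.
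\end{rmk}

\subsection{Some auxiliary notation}\label{notation_sec}

Let $D\subset\R^d$ be the closed unit ball. Write $[v]=v/|v|$ for $v\neq0$. For $A\in GL_d(\R)$, write $[A]$ for the map $v\mapsto[Av]$ of $S^{d-1}$. A matrix $P$, not necessarily symmetric, is \emph{positive} if $\langle Pv,v\rangle>0$ for all $v\ne0$. Positive matrices are invertible and form a convex set. A subscript $b$ denotes restriction to the fiber over $b\in B$.

Let $W$ be the blow-up of $M$ at $\infty$, with $\prt W$ identified with $S^{d-1}$ by $[x]$. The maps $f_\pm$ lift to maps $\cc(M,\infty)\to W$. Denote a configuration by $(x,y)$. The boundary of $\cc(M,\infty)$ has four faces, on which $F$ is defined as follows; see \cite[Section 2]{WatAdd}.
\begin{itemize}
\itemsep0em
\item On the face $x=y$, it is the direction from $x$ to $y$, measured in the framing. The map $(f_-,F)$ identifies this face with $W\times S^{d-1}$.
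\item On the face $x=\infty$, which is $S^{d-1}\times W$, it is $-[x]$.
\item On the face $y=\infty$, which is $W\times S^{d-1}$, it is $[y]$.
\item The face $x=y=\infty$ compactifies the space of pairs of distinct points of $\R^d-0$ modulo scaling. There $F=[y-x]$.
\end{itemize}
The first three faces are pairwise disjoint.

\section{Almost differentiable maps at small scales}\label{local_sec}

Let $U\subset B\times\R^d$ be open, and let $f:U\to B\times\R^d$, $f(b,x)=(b,f_b(x))$, be an open embedding.

\begin{dfn}
The map $f$ is \emph{almost differentiable} if for each $(b,x)\in U$ there is a homeomorphism $\si_{b,x}$ of $S^{d-1}$ such that
\begin{equation}\label{ad_eqn}
[f_{b_n}(y_n)-f_{b_n}(x_n)]\longrightarrow\si_{b,x}(v)
\end{equation}
whenever $b_n\to b$, $x_n\to x$, $y_n\to x$, $x_n\ne y_n$ and $[y_n-x_n]\to v$. We then define $Sf(b,x,v)=(b,f_b(x),\si_{b,x}(v))$.
\end{dfn}

Condition \eqref{ad_eqn} says that $f\times_Bf$ lifts continuously to the fiberwise blow-ups, with boundary value $Sf$. Since $S^{d-1}$ is compact and $\si_{b,x}$ is injective, $f^{-1}$ satisfies \eqref{ad_eqn} with $\si_{b,x}^{-1}$. So the lift is a homeomorphism onto the blow-up of the image, as in the introduction. Almost differentiability is a local condition and is preserved by composition.

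Let $\Reg(f)$ be the open set of points near which $f$ is smooth with invertible fiberwise derivative. At such points \eqref{ad_eqn} holds automatically, with $\si_{b,x}=[Df_b(x)]$.

\begin{lmm}\label{linear_lmm}
Let $f$ be almost differentiable, let $(b_n,x_n)\to(b,x)\in U$, and let $r_n>0$ tend to $0$. Then there are $\la_n>0$ and $A\in GL_d(\R)$ such that $[A]=\si_{b,x}$ and
$$g_n(u):=\frac{f_{b_n}(x_n+r_nu)-f_{b_n}(x_n)}{\la_n}\longrightarrow Au$$
uniformly on compact subsets of $\R^d$.
\end{lmm}

\begin{proof}
Write $\si=\si_{b,x}$. Exchanging the two points in \eqref{ad_eqn} shows that $\si$ is odd. Since it is also injective, it sends non-parallel vectors to non-parallel vectors. Choose $\la_n$ so that $|g_n(e_1)|=1$. By \eqref{ad_eqn},
\begin{equation}\label{direction_eqn}
[g_n(u_n)-g_n(v_n)]\to\si[u-v]\qquad\text{if }u_n\to u,\ v_n\to v,\ u\ne v.
\end{equation}

Call a pair of distinct points $\{u,v\}$ \emph{good} if $g_n(u)-g_n(v)$ has a nonzero limit. The pair $\{0,e_1\}$ is good. Suppose $u,v,w$ are not collinear. By \eqref{direction_eqn}, the sides of the triangle $g_n(u),g_n(v),g_n(w)$ have pairwise non-parallel limiting directions. By the law of sines, the ratios of their lengths have finite positive limits, which depend only on these directions. So if one side of the triangle $u,v,w$ is good, then all three are. As $d\ge2$, any two pairs are connected by a chain of such triangles, so all pairs are good. Therefore $g_n$ converges pointwise to an injective map $g$ with $g(0)=0$ and $[g(u)-g(v)]=\si[u-v]$.

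Given $w_n\to w$, choose $u,v$ not collinear with $w$. The same argument, applied to the triangles $u,v,w_n$, gives $g_n(w_n)\to g(w)$. Hence the convergence is uniform on compact sets and $g$ is continuous.

Let $u,v$ be linearly independent. Then $g(u),g(v)$ are linearly independent. Moreover $g(u+v)-g(u)$ is parallel to $g(v)$, and $g(u+v)-g(v)$ is parallel to $g(u)$. Hence $g(u+v)=g(u)+g(v)$. By continuity this holds for all $u,v$, and $g$ is linear. Take $A=g$.
\end{proof}

\begin{lmm}\label{local_lmm}
Let $f:U\to B\times\R^d$ be almost differentiable, and let $\cO$ be an open neighborhood of the graph of $Sf$. Let $\chi:B\times\R^d\to[0,1]$ be smooth, with $\supp\chi\subset U\cap(B\times D)$. Then there is an almost differentiable $f':U\to B\times\R^d$ such that
\begin{enumerate}
\itemsep0em
\item[(1)] $f'(U)=f(U)$, and $f'=f$ where $\chi=0$;
\item[(2)] $\Reg(f')\supset\Reg(f)\cup\{\chi>0\}$;
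\item[(3)] the graph of $Sf'$ lies in $\cO$.
\end{enumerate}
\end{lmm}

\begin{proof}
Fix a smooth function $\eta\ge0$ on $\R^d$, supported in $D$, with integral $1$. For $t\ge0$ set
$$\rho_{b,t}(x)=t\chi(b,x),\qquad f_{b,t}(x)=\int_D f_b\big(x+\rho_{b,t}(x)u\big)\,\eta(u)\,du.$$
Given $b_0\in B$, choose a bounded open set $\Omega$ with $(\supp\chi)_{b_0}\subset\Omega$ and $\ov\Omega\subset U_{b_0}$. These inclusions persist for $b$ near $b_0$. So for $(b,t)$ near $(b_0,0)$, the map $f_{b,t}$ is defined on $U_b$ and equals $f_b$ outside $\Omega$. It is jointly continuous in $(b,t,x)$.

\smallskip
\emph{Step 1: points where the radius vanishes.} Suppose $\rho_{b,t}(x)=0$. Let $(b_n,t_n)\to(b,t)$, and let $x_n\neq y_n$ tend to $x$ with $[y_n-x_n]\to v$. We claim that $f_{b_n,t_n}(y_n)\ne f_{b_n,t_n}(x_n)$ for large $n$, and that
\begin{equation}\label{step1_eqn}
[f_{b_n,t_n}(y_n)-f_{b_n,t_n}(x_n)]\longrightarrow\si_{b,x}(v).
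\end{equation}
Write $\rho_n=\rho_{b_n,t_n}$. Since $\rho_{b,t}\ge0$, its gradient vanishes at $x$. The gradient is jointly continuous, so $\rho_n(y_n)-\rho_n(x_n)=o(|y_n-x_n|)$. Put
$$x_n(u)=x_n+\rho_n(x_n)u,\qquad y_n(u)=y_n+\rho_n(y_n)u.$$
These points tend to $x$, and $[y_n(u)-x_n(u)]\to v$, uniformly in $u\in D$. Let $K$ be an open convex cone with $\si_{b,x}(v)\in K$ and $0\notin K$. By \eqref{ad_eqn}, for large $n$ we have $f_{b_n}(y_n(u))-f_{b_n}(x_n(u))\in K$ for all $u\in D$. The integral against $\eta$ then lies in $K$ as well. As $K$ can be arbitrarily narrow, the claim follows.

\smallskip
\emph{Step 2: points where the radius is positive.} For $r>0$ let
$$G_b(x,r)=r^{-d}\int f_b(z)\,\eta\Big(\frac{z-x}{r}\Big)\,dz.$$
This is smooth in $(x,r)$, and $f_{b,t}(x)=G_b(x,\rho_{b,t}(x))$. So $f_{b,t}$ is smooth where $\rho_{b,t}>0$. Differentiating the kernel gives
\begin{align*}
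r\,\prt_{x_i}G_b&=-\int\big(f_b(x+ru)-f_b(x)\big)\,\prt_i\eta(u)\,du,\\
r\,\prt_rG_b&=-\int\big(f_b(x+ru)-f_b(x)\big)\,\mathrm{div}(\eta(u)u)\,du.
\end{align*}
We were free to subtract $f_b(x)$, because both kernels have integral $0$.

Now suppose $(b_n,t_n,x_n)\to(b,0,x)$ and $r_n:=\rho_{b_n,t_n}(x_n)>0$. Take $\la_n$ and $A$ from Lemma \ref{linear_lmm}. At $(b_n,x_n,r_n)$, the first expression divided by $\la_n$ tends to $-\int Au\,\prt_i\eta(u)\,du=Ae_i$. The second divided by $\la_n$ stays bounded. Since $\nabla\rho_{b_n,t_n}(x_n)\to0$, the chain rule gives
\begin{equation}\label{step2_eqn}
\frac{r_n}{\la_n}\,Df_{b_n,t_n}(x_n)\longrightarrow A,\qquad [A]=\si_{b,x}.
\end{equation}

\smallskip
\emph{Step 3: the choice of $t$.} We claim that for all $(b,t)$ sufficiently near $(b_0,0)$:
\begin{enumerate}
\itemsep0em
\item[(i)] wherever $\rho_{b,t}>0$, the derivative $Df_{b,t}$ is invertible, and the graph of the induced map on tangent spheres lies in $\cO$;
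\item[(ii)] $f_{b,t}$ is injective on $\ov\Omega$.
\end{enumerate}
If (i) failed along a sequence $(b_n,t_n)\to(b_0,0)$, we could pass to a convergent sequence of offending points in $\ov\Omega\times S^{d-1}$, contradicting \eqref{step2_eqn}. If (ii) failed, there would be $x_n\ne y_n$ in $\ov\Omega$ with the same image under $f_{b_n,t_n}$. We may assume that $x_n$, $y_n$ and $[y_n-x_n]$ converge. Since $f_{b_0}$ is injective, $x_n$ and $y_n$ have the same limit. This contradicts Step 1.

The injective maps $f_{b,t}$ and $f_b$ of $\ov\Omega$ agree on $\prt\Omega$. So they have the same Brouwer degree at every point outside $f_b(\prt\Omega)$. For an injective map, this degree is nonzero exactly on the image. Hence $f_{b,t}(\ov\Omega)=f_b(\ov\Omega)$, and $f_{b,t}$ is a bijection from $U_b$ to $f_b(U_b)$.

Using a partition of unity on $B$, choose a continuous function $t(b)>0$ so small that all of this holds at every $(b,t(b))$. Set $f'_b=f_{b,t(b)}$. Then $f^{-1}f'$ extends by the identity to a continuous bijection of $B\times\R^d$ over $B$, supported in $B\times D$. Since $D$ is compact, it is a homeomorphism. So $f'$ is an open embedding satisfying (1). By \eqref{step1_eqn} and (i), it is almost differentiable, it satisfies (3), and $\{\chi>0\}\subset\Reg(f')$.

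Finally, consider a point of $\Reg(f)$ where $\chi=0$. Near it, the integral involves only values of $f$ on $\Reg(f)$, so $f'$ is smooth. At the point itself $\chi$ and $\nabla\chi$ vanish, so $Df'=Df$. This proves (2).
\end{proof}

\section{Smoothing almost differentiable bundles}\label{global_sec}

It is convenient to drop local triviality. An \emph{almost differentiable family} over $B$ is a metrizable space $E$ over $B$ with an atlas of open embeddings into $B\times\R^d$, over $B$, whose changes of charts are almost differentiable. \emph{Smooth families} are defined in the same way. Bundles are families, and so are open subsets of families.

An isomorphism $h:E\to E'$ is a homeomorphism over $B$ that has the relevant property in charts. An almost differentiable isomorphism induces a map $Sh:SE\to SE'$ of the vertical tangent sphere bundles.

\begin{prp}\label{smoothing_prp}
Let $h:E\to E'$ be an almost differentiable isomorphism of smooth families. Let $C\subset O\subset E$, with $C$ closed and $O$ open. Let $\cO\subset SE\times_BSE'$ be an open neighborhood of the graph of $Sh$. Then there is an almost differentiable isomorphism $h':E\to E'$ such that $h'=h$ outside $O$, $\Reg(h')\supset\Reg(h)\cup C$, and the graph of $Sh'$ lies in $\cO$.
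\end{prp}

\begin{proof}
By paracompactness there are open sets $U_i$, $U_i^+$, with $\ov U_i\subset U_i^+\subset O$, such that
\begin{itemize}
\itemsep0em
\item the $U_i$ cover $C$, and the family $\{U_i^+\}$ is locally finite in $E$;
\item in some chart of $E$, the set $\ov U_i$ lies in a box $B_i\times D$, where $B_i\subset B$ is closed and the box lies in the image of the chart;
\item $V_i:=h(U_i^+)$ lies in a chart of $E'$.
\end{itemize}
Choose closed sets $C_i\subset U_i$ covering $C$. There are smooth functions $\chi_i$ with values in $[0,1]$, supported in $U_i$ and positive on $C_i$. Indeed, in the chart $C_i$ is closed in $B\times D$, so a cutoff function chosen for one fiber works for all nearby fibers. These choices can be combined by a partition of unity on $B$.

Remove from $\cO$ all pairs whose first entry lies over $\ov U_i$ and whose second entry does not lie over $V_i$, for some $i$. By local finiteness the removed set is closed, and it misses the graph of $Sh$. Now any isomorphism whose graph on sphere bundles lies in $\cO$ maps each $U_i$ into $V_i$.

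Well-order the indices. At step $i$, apply Lemma \ref{local_lmm}, with $\chi_i$ and $\cO$, to the restriction $U_i\to V_i$ of the current isomorphism. This changes the isomorphism only on $\supp\chi_i$, and its inverse only on $V_i$. Both $\{U_i\}$ and $\{V_i\}$ are locally finite. So the maps and their inverses change only finitely many times near each point. At limit stages, and at the end, we therefore again have an almost differentiable isomorphism with graph in $\cO$. The set $\Reg$ never decreases, and it contains $C_i$ after step $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ad_thm}]
(2) Let $h:E\to E'$ be the isomorphism, and let $Z\subset\Reg(h)$ be closed in $E$. Apply Proposition \ref{smoothing_prp} to $h\times\id$, over the base $B\times[0,1]$, with
$$C=(E-\Reg(h))\times\{1\},\qquad O=(E-Z)\times(0,1].$$
The result is an isotopy from $h$ to a fiberwise diffeomorphism which is constant on $Z$.

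(1) Let $E$ be an almost differentiable family. The compatible smooth structures on open subsets of $E$ form a sheaf of sets. We show that this sheaf is soft: a structure given near a closed set extends to $E$, after shrinking the neighborhood. On a paracompact space, softness is a local property \cite[II, Th\'eor\`emes 3.3.1 and 3.4.1]{God}. It thus suffices to consider an almost differentiable chart $\phi:V\to B\times\R^d$, a closed subset $C$ of $E$, and a compatible smooth structure on an open set $U$ with $C\subset U\subset V$. We must find a structure on $V$ that agrees with the given one near $C$.

Choose an open set $O$ with $C\subset O\subset\ov O\subset U$. Apply Proposition \ref{smoothing_prp} to $\phi:U\to\phi(U)$. The resulting map extends by $\phi$ to an almost differentiable chart $\phi'$ on $V$, and $\phi'$ is a smooth chart near $C$. The smooth structure defined by the single chart $\phi'$ is the required extension. So every almost differentiable family, and in particular every almost differentiable manifold, has a compatible smooth structure. The relative statement follows as well.

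If $E$ is a bundle with fiber $M$, choose smooth structures on both the family $E$ and the manifold $M$. Each local trivialization $B_0\times M\to E|_{B_0}$ is an almost differentiable isomorphism of smooth families. Proposition \ref{smoothing_prp} replaces it by a smooth one. So $E$ is a smooth bundle.

(3) Consider a map $D^k\to\Aut(M)$ whose restriction to $\prt D^k$ is a continuous map to $\Diff(M)$. After a radial reparametrization, it is a continuous map to $\Diff(M)$ near $\prt D^k$. It then defines an almost differentiable automorphism of $D^k\times M$ that is smooth near $\prt D^k\times M$. By (2), it is homotopic relative to $\prt D^k$ to a continuous map $D^k\to\Diff(M)$.
\end{proof}

Corollary \ref{mfd_crl} is the case of (2) in which $B$ is a point.

\section{Recovering the framed bundle}\label{framed_sec}

We prove Theorem \ref{main_thm}. After pulling back $\pi''$, we may assume $B'=B''=B$ and $h_B=\id$. The part of $\cc(\pi)$ over $E^\circ\times_BE^\circ$ is the fiberwise blow-up of the diagonal. So $h:E'^\circ\to E''^\circ$ is an almost differentiable isomorphism.

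Suppose (a) holds. Restrict it to one tangent sphere in the face $x=y$. Lemma \ref{linear_lmm} then shows that $h_S=[A]$ for some $A\in GL_d(\R)$. Since the rescalings of $h$ preserve orientation, so does their limit, and $\det A>0$. Now $A^{-1}F''(\tl h(z))$ is a positive multiple of $F'(z)$ for every $z$, so (b) holds. From now on we assume (b).

Below, $R_0,R,\la,\ep$ are positive continuous functions on $B$. Each only has to be large enough, or small enough, locally on $B$, so each can be constructed with a partition of unity. Choose $R_0$ so that the coordinates at infinity are defined, and the framings are standard, on $\{|x|>R_0\}\subset E'^\circ$ and on $\{|A^{-1}y|>R_0\}\subset E''^\circ$. We use the framings to regard all fiberwise derivatives as matrices.

\smallskip
\emph{Step 1: control at infinity.} There is $R>R_0$ such that, for $|x|\ge R$, the point $h(x)$ lies in the coordinate region and
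\begin{equation}\label{end_eqn}
|A^{-1}h(x)|>R_0,\qquad\langle A^{-1}h(x),x\rangle>0.
\end{equation}
Only the last inequality does not follow from the continuity of $h$ at $s'_\infty$. Suppose it fails at points $y_n\to s'_\infty(b)$. We may assume that $[y_n]$ converges. Choose $x_n$ in the fiber of $y_n$, converging to a point of $E'^\circ_b$. Then $(x_n,y_n)$ converges to a point $z$ of the face $y=\infty$, and
$$F'(z)=\lim\,[y_n],\qquad F''(\tl h(z))=\lim\,[h(y_n)].$$
This contradicts (b).

\smallskip
\emph{Step 2: smoothing.} On the face $x=y$, condition (b) is an open condition on the graph of $Sh$. So is \eqref{end_eqn}, since it is imposed over the closed set $\{|x|\ge R\}$. Proposition \ref{smoothing_prp} therefore gives a fiberwise diffeomorphism $h_1:E'^\circ\to E''^\circ$ which satisfies \eqref{end_eqn} and for which $A^{-1}Dh_1$ is positive everywhere.

\smallskip
\emph{Step 3: making the map linear at infinity.} Fix a smooth nondecreasing function $\gamma:\R\to[0,1]$ that is $0$ near $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $\beta(r)=1-\gamma(r-1)$. For $|x|\ge R$ define
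$$g_1(x)=A^{-1}h_1(x),\qquad g_2(x)=\beta(|x|/R)\,g_1(x)+\la\,\gamma(|x|/R)\,x,$$
where
$$\la>1+\frac{\max|\gamma'|}{R}\,\max_{2R\le|x|\le3R}|g_1(x)|.$$

We check that $Dg_2$ is positive and $|g_2|>R_0$. On $R\le|x|\le2R$ we have $\beta=1$. The derivative of $\gamma(|x|/R)x$ is symmetric and positive semidefinite, so $Dg_2$ is positive. Also $|g_2|\ge|g_1|>R_0$ by \eqref{end_eqn}. On $|x|\ge2R$ we have $\gamma=1$, and
$$Dg_2=\beta\,Dg_1+\la I+R^{-1}\beta'\,g_1(x)\,[x]^{T}.$$
The last term has norm less than $\la$, so $Dg_2$ is positive. Also $\langle g_2(x),[x]\rangle\ge\la|x|>R_0$.

We can thus define a smooth map $h_2:E'^\circ\to E''^\circ$ to be $Ag_2$ on $\{|x|\ge R\}$ and $h_1$ elsewhere. It satisfies $Dh_2=AP$ with $P$ positive, and $h_2(x)=\la Ax$ for $|x|\ge3R$.

\smallskip
\emph{Step 4: removing the linear map.} Choose a smooth path $A_s$ in $GL_d^+(\R)$ with $A_0=I$ and $A_1=A^{-1}$. Set
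$$L_s=\la^{-s}A_s,\qquad s(x)=\gamma(\ep\log|x|),\qquad\theta(x)=L_{s(x)}x.$$
Note that $s(x)=0$ unless $|x|\ge e^{1/\ep}$, and that $|x||\nabla s(x)|\le\ep\max|\gamma'|$. So for small $\ep$, the map $\theta$ extends by the identity to a smooth map $E'^\circ\to E'^\circ$, and $D\theta=L_{s(x)}Q$ with $Q$ positive. Near $s'_\infty$ we have $s=1$ and $Q=I$.

The map $h_3=h_2\theta$ is a fiberwise local diffeomorphism, and it is the identity in coordinates near infinity. It therefore extends over $s'_\infty$ to a fiberwise covering map of closed connected manifolds. The point $\infty$ has exactly one preimage, so $h_3$ is a fiberwise diffeomorphism. Its derivative is
$$Dh_3=A\,(P\circ\theta)\,L_{s}\,Q.$$
Deform $P\circ\theta$ linearly to $\la I$, the matrix $Q$ linearly to $I$, and the function $s$ linearly to $1$. This is a homotopy through invertible matrices from $Dh_3$ to $I$, and it is constant near $s'_\infty$. So $h_3$ is an isomorphism of framed smooth bundles. \qed

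\section{About the conditions in Theorem \ref{main_thm}}\label{sharp_sec}

In this section we prove Theorem \ref{sharp_thm}. A subscript $\prt$ denotes automorphisms that fix the boundary pointwise. We use the following standard facts about topological manifolds.
\begin{itemize}
\itemsep0em
\item $\Homeo_\prt(N)$ is locally contractible for compact $N$, and locally flat isotopies extend to ambient isotopies, also in families \cite{EK}.
\item Orientation-preserving homeomorphisms of $\R^k$ and $S^k$ are isotopic to the identity \cite{Kirby,Quinn}.
\item The space of locally flat embeddings $D\to\R^d$, understood simplicially, is weakly equivalent to $\Top(d)=\Homeo(\R^d)$ \cite{Kis}.
\end{itemize}
If $\pi$ is an $(S^d,\infty)$-bundle over a closed manifold $B$, the Alexander trick gives a topological trivialization
$$\alpha:E^\circ\longrightarrow B\times\R^d$$
that agrees with the given coordinates near infinity.

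\subsection{One forgetful map and Kontsevich's classes}

Let $(\pi,F)$ be a framed smooth $(S^d,\infty)$-bundle over a closed manifold $B$. Both $F$ and $\alpha$ trivialize the vertical tangent microbundle of $E^\circ$, and they agree near infinity. Their difference is the \emph{scanning class}
$$m(\pi,F)\in[B,\Omega^d\Top(d)].$$
It determines Kontsevich's classes. For $d\ne4$ it even determines the framed bundle: by smoothing theory \cite{BL}, \cite[Essay V]{KS}, scanning identifies the classifying space of framed smooth disk bundles with a union of components of $\Omega^d\Top(d)$. For $d=4$ we use \cite[Theorem 1.4]{LX}, which extends the configuration space integrals to invariants of framed topological disk bundles.

We first express $m(\pi,F)$ in terms of $f_-$. Use $\alpha$ to write points of $E^\circ_b$ as vectors. Put $Y=f_-^{-1}(E^\circ)$ and $N=S^{d-1}\times[0,1]$. Then $f_-:Y\to B\times\R^d$ is a bundle whose fiber $Y_x$ is $E_b$ blown up at $x$ and at $\infty$. The map $F$ parametrizes both boundary spheres of $Y_x$. For large $|x|$, polar coordinates centered at $x$ give an identification
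\begin{equation}\label{polar_eqn}
Y_x\approx N,\qquad y\longmapsto\Big([y-x],\ \frac{|y-x|}{1+|y-x|}\Big),
\end{equation}
which is compatible with these parametrizations. So $Y$ is a $\Homeo_\prt(N)$-bundle over $B\times\R^d$, trivialized near infinity. It defines a class
$$c(\pi,F)\in[B,\Omega^dB\Homeo_\prt(N)].$$

\begin{lmm}\label{scan_lmm}
There is a weak equivalence from the identity component of $\Top(d)$ to $B\Homeo_\prt(N)$ which carries $m(\pi,F)$ to $c(\pi,F)$.
\end{lmm}

\begin{proof}
Let $\ov{\R}{}^d$ be the closed ball obtained by adding the sphere at infinity to $\R^d$. Let $\mathcal E$ be the space of orientation-preserving locally flat embeddings $D\to\R^d$. It is equivalent to the identity component of $\Top(d)$. The restriction map $\Homeo_\prt(\ov\R{}^d)\to\mathcal E$ is a principal fibration with fiber $\Homeo_\prt(N)$, and its total space is contractible by the Alexander trick. So $\mathcal E\simeq B\Homeo_\prt(N)$, and the universal bundle has fiber $\ov\R{}^d-e(\mathring D)$ over $e\in\mathcal E$.

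Choose a fiberwise Riemannian metric on $E^\circ$ that is Euclidean near infinity. For small $\delta>0$, the class $m(\pi,F)$ is represented by the embeddings
$$e_x(v)=\alpha\big(\exp_x(\delta F^{-1}v)\big)-\alpha(x).$$
The complement of $e_x(\mathring D)$ is, after a translation, $Y_x$ with an open collar of its inner boundary removed. Reinserting the collar identifies the pullback of the universal bundle with $Y$. This identification respects the boundary parametrizations and the trivializations near infinity.
\end{proof}

\begin{lmm}\label{control_lmm}
Let $H_\ep\subset\Homeo_\prt(N)$ consist of the maps that change the $S^{d-1}$-coordinate by less than $\ep$. For small $\ep$, the inclusion of $H_\ep$ is homotopic to the constant map at the identity.
\end{lmm}

\begin{proof}
Rescale each map so that it acts on $S^{d-1}\times[0,s]$, and extend it by the identity. As $s$ decreases from $1$ to $\ep$, this deforms $H_\ep$ into the $2\ep$-neighborhood of the identity. Now use local contractibility.
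\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp_thm}(1)]
Real cohomology classes are detected by maps from closed oriented manifolds. So we may assume that $B'=B''=B$ is such a manifold and $h_B=\id$. By Lemma \ref{scan_lmm}, it suffices to show that $c(\pi',F')=c(\pi'',F'')$.

We first claim that, uniformly over $B$,
\begin{equation}\label{asymptotic_eqn}
[h(x)]+h_S(-[x])\longrightarrow0\qquad\text{as }|x|\to\infty.
\end{equation}
Take $x_n\to s'_\infty(b)$ with $[x_n]\to u$ and $[h(x_n)]\to u''$. For each $y\in E'^\circ_b$, the point $z_y=(u,y)$ of the face $x=\infty$ is a limit of configurations $(x_n,y_n)$. So $\tl h(z_y)$ lies in the set
$$\big\{z\in\prt\cc(\pi'')_b\ \big|\ \text{the lift of }f_-\text{ sends }z\text{ to }u''\in\prt W,\ F''(z)=h_S(-u)\big\}.$$
If $h_S(-u)\ne-u''$, this set is an arc. Indeed, in the face $x=y=\infty$, scaled so that $x=u''$, it is the closed ray from $u''$ in the direction $h_S(-u)$, and this ray misses $0$. But $y\mapsto\tl h(z_y)$ is a continuous injection defined on a $d$-manifold, so its image cannot lie in an arc. Hence $h_S(-u)=-u''$, which proves \eqref{asymptotic_eqn}.

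By \eqref{asymptotic_eqn}, the straight-line homotopy from $h$ to the map $x\mapsto-|x|\,h_S(-[x])$ is proper. Since $h$ preserves orientation, $h_S$ has degree $1$. It follows that $h$ is properly homotopic to the identity over $B$, and that $h_S$ is isotopic to the identity.

The homeomorphisms $\tl h_x:Y'_x\to Y''_{h(x)}$ preserve orientation, because $\tl h$ and $h$ do. They act on the parametrized boundary spheres by $h_S$, which has degree $1$. So they cannot exchange the two boundary spheres.

Compose the boundary parametrizations of $Y''$, and its trivialization \eqref{polar_eqn}, with $h_S^{-1}$. Since $h_S$ is isotopic to the identity, this does not change $c(\pi'',F'')$. Pulling $Y''$ back by $h$ does not change this class either. Now $\tl h:Y'\to h^*Y''$ is an isomorphism of $\Homeo_\prt(N)$-bundles. Near infinity it is given in the trivializations by maps $k_{b,x}\in\Homeo_\prt(N)$.

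If points of $Y$ with $x\to\infty$ converge to $z\in\prt^v\cc(\pi)$, then their $S^{d-1}$-coordinates in \eqref{polar_eqn} converge to $F(z)$. Hence (a) and the compactness of $\cc(\pi')$ imply that $k_{b,x}\in H_\ep$ for all large $|x|$. By Lemma \ref{control_lmm}, the two trivializations near infinity are homotopic. So $c(\pi',F')=c(\pi'',F'')$.
\end{proof}

\subsection{One forgetful map and exotic 4-manifolds}

\begin{proof}[Proof of Theorem \ref{sharp_thm}(2)]
Since $H^3(M';\Z/2)=0$, the homeomorphism $h$ lifts to a formal diffeomorphism \cite[Proposition 4.1]{KK}. This means that the isomorphism of tangent microbundles induced by $h$ is isotopic to one induced by a vector bundle isomorphism $L:TM'\to h^*TM''$. Choose Riemannian metrics. For small $\delta$, the two families of embeddings of the $\delta$-disks in $T_xM'$ into $M''$,
$$v\longmapsto h(\exp_xv)\qquad\text{and}\qquad v\longmapsto\exp_{h(x)}(Lv),$$
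are then isotopic, as families over $x\in M'$.

Apply isotopy extension over the cells of $M'$, starting from the constant family of homeomorphisms $h$. We obtain a continuous family of homeomorphisms $g_x:M'\to M''$ with $g_x(\exp_xv)=\exp_{h(x)}(Lv)$ for $|v|\le\delta$. The homeomorphism $(x,y)\mapsto(h(x),g_x(y))$ preserves the diagonals and is linear in their tubular neighborhoods. So it lifts to the required map $\tl h$. There are homeomorphic pairs $M',M''$ as in the statement that are not diffeomorphic \cite{Don}.
\end{proof}

\subsection{No forgetful maps}

\begin{lmm}\label{torsion_lmm}
Let $d\ge4$ be even and $X=S^{d-1}\times D^{d+1}$. Then $\pi_{2d-6}B\Homeo_\prt(X)$ is a torsion group.
\end{lmm}

\begin{proof}
Put $n=2d$ and $j=2d-6$. The manifold $X$ is obtained from $\prt X$ by attaching cells of dimensions $d+1$ and $n$, and $X/\prt X\simeq S^{d+1}\vee S^n$. Write $\bDiff$ for block diffeomorphisms. We use two results.
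\begin{itemize}
\itemsep0em
\item Morlet's lemma of disjunction \cite[Corollary 3.2]{BLR}: if $V^n$ is compact and $k$-connected, with $k\le n-4$ and $k+1<n/2$, then
$$\bDiff_\prt(D^n)/\Diff_\prt(D^n)\longrightarrow\bDiff_\prt(V)/\Diff_\prt(V)$$
is $(2k-2)$-connected.
\item Randal-Williams \cite[Theorem 4.1 and Corollary 4.2]{RW}: for even $n\ge6$, the group $\pi_iB\Diff_\prt(D^n)$ is torsion for $1\le i\le n-5$, and $\Top(n)/O(n)$ is rationally $(2n-5)$-connected.
\end{itemize}

We first show that $\pi_jB\bDiff_\prt(X)$ is finite. There is an exact sequence
$$\mathcal S_\prt(X\times D^j)\longrightarrow\pi_jB\bDiff_\prt(X)\longrightarrow\pi_{j-1}\mathrm{hAut}_\prt(X),$$
where $\mathcal S_\prt$ is the smooth structure set and $\mathrm{hAut}$ denotes homotopy automorphisms. The last group is built from subquotients of $\pi_{j+d}S^{d-1}$ and $\pi_{j+n-1}S^{d-1}$. These are finite because $d-1$ is odd. Since $L_{n+j+1}(\Z)=0$, the surgery exact sequence embeds the first group in $\pi_{3d-5}(G/O)\oplus\pi_{4d-6}(G/O)$. This is finite, because neither degree is divisible by $4$.

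Next, $X$ is $(d-2)$-connected, and $2(d-2)-2=j$. By Morlet's lemma, the group $\pi_j(\bDiff_\prt(X)/\Diff_\prt(X))$ is a quotient of the corresponding group for $D^n$. The latter lies in an exact sequence between $\pi_{j+1}B\bDiff_\prt(D^n)$, which is a finite group of homotopy spheres, and the torsion group $\pi_jB\Diff_\prt(D^n)$. Together with the previous paragraph, this shows that $\pi_jB\Diff_\prt(X)$ is torsion.

Finally, $X$ is parallelizable. By smoothing theory \cite{BL,KS}, the homotopy fiber of $B\Diff_\prt(X)\to B\Homeo_\prt(X)$ is a union of components of the space of based maps $X/\prt X\to\Top(n)/O(n)$. Its $(j-1)$-st homotopy group is
$$\pi_{j+d}\big(\Top(n)/O(n)\big)\oplus\pi_{j+n-1}\big(\Top(n)/O(n)\big).$$
This is torsion, since $j+n-1=2n-7$. The lemma follows from the long exact sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp_thm}(3)]
The interior of $\cc(S^d,\infty)$ is diffeomorphic to $S^{d-1}\times\R^{d+1}$. After rounding corners, the region between $S^{d-1}\times D^{d+1}$ and the boundary is a simply connected $h$-cobordism. So $\cc(S^d,\infty)$ is homeomorphic to $X$.

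Let $(\pi,F)$ be a framed smooth $(S^d,\infty)$-bundle over $S^{2d-6}$. We trivialize $\prt^v\cc(\pi)$ one face at a time. On the faces $x=\infty$ and $y=\infty$, use $\id\times\alpha$ and $\alpha\times\id$. On the face $x=y$, use $(\alpha f_-,F)$. On the face $x=y=\infty$, use the coordinates at infinity. Near infinity $\alpha$ is the identity and the framing is standard, so these trivializations agree where the faces meet. By Section \ref{notation_sec}, they carry $F$ to the map induced by the standard framing.

With this boundary trivialization, $\cc(\pi)$ is classified by a map $S^{2d-6}\to B\Homeo_\prt(X)$. By Lemma \ref{torsion_lmm}, this map becomes null-homotopic after precomposing with a self-map of $S^{2d-6}$ of some degree $k>0$. For the pulled-back bundle, the boundary trivialization therefore extends over the whole configuration space bundle.

By \cite[Theorem 1.1]{WatAdd}, applied to graphs with four vertices, we can choose $(\pi,F)$ so that the Kontsevich class of the tetrahedron is nonzero in $H^{2d-6}(S^{2d-6};\R)$. Pulling back multiplies this class by $k$, so it remains nonzero.
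\end{proof}

\begin{rmk}
The trivialization just constructed commutes with $f_\pm$ and $\alpha$ on $\prt^v\cc(\pi)$. Since $f_\pm$ factor through the disk $W$, it also commutes with them everywhere up to a fiberwise homotopy relative to $\prt^v\cc(\pi)$. So the equations $f_\pm\tl h=hf_\pm$ cannot both be weakened to homotopies, either in Theorem \ref{main_thm} or in \cite[Theorem 1.2]{Chen}.
\end{rmk}

\begin{thebibliography}{99}
\itemsep0em

\bibitem{BL} D.~Burghelea and R.~Lashof, \emph{The homotopy type of the space of diffeomorphisms I}, Trans. Amer. Math. Soc. 196 (1974), 1--36.

\bibitem{BLR} D.~Burghelea, R.~Lashof and M.~Rothenberg, \emph{Groups of Automorphisms of Manifolds}, Lecture Notes in Math. 473, Springer, 1975.

\bibitem{Chen} X.~Chen, \emph{Kontsevich's characteristic classes as topological invariants of configuration space bundles}, arXiv:2302.03021.

\bibitem{Don} S.~K.~Donaldson, \emph{Irrationality and the $h$-cobordism conjecture}, J. Differential Geom. 26 (1987), 141--168.

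\bibitem{EK} R.~D.~Edwards and R.~C.~Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.

\bibitem{God} R.~Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem{Kar} H.~Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977), 509--541.

\bibitem{Kirby} R.~C.~Kirby, \emph{Stable homeomorphisms and the annulus conjecture}, Ann. of Math. 89 (1969), 575--582.

\bibitem{KS} R.~C.~Kirby and L.~C.~Siebenmann, \emph{Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Ann. of Math. Studies 88, Princeton, 1977.

\bibitem{Kis} J.~M.~Kister, \emph{Microbundles are fibre bundles}, Ann. of Math. 80 (1964), 190--199.

\bibitem{KK} B.~Knudsen and A.~Kupers, \emph{Embedding calculus and smooth structures}, Geom. Topol. 28 (2024), 353--392.

\bibitem{Kon} M.~Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol.~II, Birkh\"auser, 1994, 97--121.

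\bibitem{Kop} A.~P.~Kopylov, \emph{The approximation of spatial quasiconformal mappings that are close to conformal ones by smooth quasiconformal mappings}, Siberian Math. J. 13 (1972), 67--75.

\bibitem{LS} T.~Liimatainen and M.~Salo, \emph{$n$-harmonic coordinates and the regularity of conformal mappings}, Math. Res. Lett. 21 (2014), 341--361.

\bibitem{LX} J.~Lin and Y.~Xie, \emph{Configuration space integrals and formal smooth structures}, arXiv:2310.14156.

\bibitem{McM} B.~B.~McMillan, \emph{Indecomposable quasiconformal maps of manifolds}, arXiv:2605.21894.

\bibitem{Quinn} F.~Quinn, \emph{Ends of maps III: dimensions 4 and 5}, J. Differential Geom. 17 (1982), 503--521.

\bibitem{RW} O.~Randal-Williams, \emph{An upper bound for the pseudoisotopy stable range}, Math. Ann. 368 (2017), 1081--1094; arXiv:1511.08557.

\bibitem{Shi} Y.~Shikata, \emph{On a distance function on the set of differentiable structures}, Osaka J. Math. 3 (1966), 65--79.

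\bibitem{Wat} T.~Watanabe, \emph{Some exotic nontrivial elements of the rational homotopy groups of $\Diff(S^4)$}, arXiv:1812.02448.

\bibitem{WatAdd} T.~Watanabe, \emph{Addendum to: Some exotic nontrivial elements of the rational homotopy groups of $\Diff(S^4)$ (homological interpretation)}, arXiv:2109.01609.

\end{thebibliography}

\end{document}
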